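\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{innermanual}{Theorem}
\newenvironment{manualtheorem}[1]{\renewcommand\theinnermanual{#1}\innermanual}{\endinnermanual}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
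\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\0}{\mathbf{0}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LD}{LD}
\DeclareMathOperator{\M}{M}

\title{On Optimal Lattice Sections: Proximity and Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $\ell$-dimensional section of a polytope is optimal if no other section of that dimension contains more lattice points. Averkov, Brose, De~Loera, Lopez-Campos and Torres proved that the number of optimal one-dimensional sections of the dilates $kP$ of a lattice $d$-polytope is eventually a quasi-polynomial in $k$. They conjectured the same for every $\ell$. We settle this conjecture. Quasi-polynomiality holds for $\ell=2$, and for every $\ell$ when $P$ is centrally symmetric, but it fails in general whenever $3\le \ell\le d-1$. We also find the law that replaces it: the counting function is always a generalized polynomial with algebraic coefficients. Both positive results come from a proximity theorem, which places the optimal sections of $kP$ within a distance independent of $k$ from sections of maximal volume.
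\end{abstract}

\maketitle

\noindent\emph{Mathematics Subject Classification.} 52B20, 52C07, 52A38, 52A40, 11P21, 90C10.

\section{Introduction}

The lattice diameter of a polytope records how many of its lattice points can lie on one line. We consider the same question for flats of any dimension. It has a discrete and a continuous version, and we begin by defining both.

\begin{definition}
Let $P\subset\R^d$ be a rational $d$-polytope, let $1\le\ell\le d-1$, and let $k\in\N$. Put
\[
\M_P^\ell(k):=\max_E\,|E\cap kP\cap\Z^d|,
\]
where $E$ ranges over all $\ell$-dimensional flats. A flat attaining the maximum is \emph{optimal}, and so is its section with $kP$. We write $\LD_P^\ell(k)$ for the number of optimal flats.
\end{definition}

\begin{definition}
A \emph{direction} is a rational $\ell$-dimensional linear subspace $W\subset\R^d$. Choose a linear map $\pi\colon\R^d\to\R^{d-\ell}$ with kernel $W$ and $\pi(\Z^d)=\Z^{d-\ell}$. Let $v_W(\bs)$ be the volume of $P\cap\pi^{-1}(\bs)$, normalized so that $W\cap\Z^d$ has determinant one. Put
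\[
v_W^*:=\max_{\bs} v_W(\bs),\qquad T_W:=\{\bs\colon v_W(\bs)=v_W^*\}.
\]
We call $W$ \emph{dominant} if $v_W^*\ge v_{W'}^*$ for all directions $W'$.
\end{definition}

\emph{We determine how the discrete problem is governed by the continuous one as $k$ grows.}

\medskip
{\bf Motivation and related work.} Many counting and optimization problems over a dilated polytope have answers that are eventually quasi-polynomial. Ehrhart's theorem is the prototype. Later instances concern polytopes whose vertices are rational functions of $k$ \cite{CLS}, integer hulls \cite{CW}, and families definable in Presburger arithmetic \cite{Woods}. Averkov, Brose, De~Loera, Lopez-Campos and Torres \cite{ABDLT} added $\LD_P^1$ to this list, and proposed the following extension.

\begin{conjecture}[{\cite[Section~4]{ABDLT}}]\label{conj}
For every lattice $d$-polytope $P$ and every $2\le\ell\le d-1$, the function $\LD_P^\ell$ is eventually a quasi-polynomial, and its degree is $d-\ell$.
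\end{conjecture}

Their proof for $\ell=1$ expresses optimality by a Presburger formula. This is possible because the number of lattice points on a segment is linear in its endpoints. For $\ell\ge2$ one has to compare polynomials of degree $\ell$ in several variables, and Presburger arithmetic cannot do that.

The size of $\M_P^\ell$ is the subject of discrete slicing inequalities, see \cite{GGZ,FH}. Hyperplane sections of maximal volume were studied by Brandenburg, De~Loera and Meroni \cite{BDLM}, who compute them by means of a chamber decomposition. The distance between discrete and continuous optima is a classical theme of integer programming. Our argument borrows the rounding scheme that Cook, Gerards, Schrijver and Tardos \cite{CGST} used for linear objective functions.

\subsection*{Our Contributions}

From now on $2\le\ell\le d-1$. In Section~\ref{sec:prox} we fix a direction, locate the best sections in that direction, and determine how fast their number grows.

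\begin{manualtheorem}{\ref{thm:prox}}
Let $P$ be a rational $d$-polytope and $W$ a direction. There is a constant $R$ such that, for all large $k$, every $\bp\in\Z^{d-\ell}$ maximizing $|\pi^{-1}(\bp)\cap kP\cap\Z^d|$ satisfies $\dist(\bp,kT_W)\le R$. The number of maximizers is $\Theta(k^{\dim T_W})$.
\end{manualtheorem}

So the growth rate is controlled by $\dim T_W$, and not by $d-\ell$. Every degree between $0$ and $d-\ell$ occurs (Example~\ref{ex:degree}).

In Section~\ref{sec:ehrhart} we prove an Ehrhart-type theorem that holds for all $\ell$. It uses the following class of functions, see \cite{BL}.

\begin{definition}
A \emph{generalized polynomial with algebraic coefficients} is a function on $\N$ built from the variable $k$ and real algebraic constants by finitely many additions, multiplications and applications of $\lfloor\cdot\rfloor$.
\end{definition}

\begin{manualtheorem}{\ref{thm:GP}}
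For every rational $d$-polytope $P$, the functions $\LD_P^\ell$ and $\M_P^\ell$ eventually agree with generalized polynomials with algebraic coefficients.
\end{manualtheorem}

The only obstruction to quasi-polynomiality is an irrational solution of the continuous problem.

\begin{manualtheorem}{\ref{thm:QP}}
Let $P$ be a rational $d$-polytope.
\begin{enumerate}
\item If $T_W$ contains a rational point for every dominant $W$, then $\LD_P^\ell$ and $\M_P^\ell$ are eventually quasi-polynomials.
\item The hypothesis of \textup{(1)} holds if $\ell=2$, and also if $P$ is centrally symmetric.
\item If $W$ is the only dominant direction and $\M_P^\ell$ is eventually a quasi-polynomial, then $T_W$ contains a rational point.
\end{enumerate}
\end{manualtheorem}

In Section~\ref{sec:fail} we show that the obstruction occurs for all remaining pairs $(\ell,d)$.

\begin{manualtheorem}{\ref{thm:fail}}
For all $3\le\ell\le d-1$ there is a lattice $d$-polytope $P$ such that $\LD_P^\ell$ is not eventually a quasi-polynomial. If $\ell\le d-2$, then $P$ can be chosen so that every quasi-polynomial agrees with $\LD_P^\ell(k)$ for only finitely many $k$.
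\end{manualtheorem}

Together with the case $\ell=1$ from \cite{ABDLT}, this gives a dichotomy: $\LD_P^\ell$ is eventually a quasi-polynomial for all lattice $d$-polytopes if and only if $\ell\le2$.

\medskip
{\bf Remarks on the definition.} Suppose that the lattice points of $kP$ affinely span $\R^d$. This holds for all $k$ if $P$ is a lattice polytope, and for large $k$ in general. Then every optimal flat is spanned by lattice points of $kP$, since otherwise it could be turned to pick up one more. So $\LD_P^\ell(k)$ is finite, and it makes no difference whether one counts flats or sections.

\subsection*{Notation}
We write $\N=\{1,2,\dots\}$ and $m=d-\ell$. The bracket $[A]$ is $1$ if the statement $A$ holds and $0$ otherwise. Floors of vectors are taken coordinatewise, and $\{x\}=x-\lfloor x\rfloor$. The support function of a convex set $K$ is $h_K$, and $V$ denotes mixed volume. We refer to \cite{Schneider} for these notions and for the Brunn--Minkowski inequality. The letters $c,C$ denote positive constants that depend only on $P$ and $W$ and may change from line to line.

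\section{A proximity theorem for sections of dilated polytopes}\label{sec:prox}

In this section the direction $W$ is fixed, and we drop it from the notation. Choose lattice coordinates $\Z^d=\Z^m\times\Z^\ell$ in which $\pi$ is the projection onto the first factor. For $\bs\in\pi(P)$ and $\bp\in k\pi(P)\cap\Z^m$ let
\[
F(\bs):=\{\bx\in\R^\ell\colon(\bs,\bx)\in P\},\qquad f(\bp,k):=|kF(\bp/k)\cap\Z^\ell|.
\]
Then $v(\bs)=\vol F(\bs)$, and $v^{1/\ell}$ is concave on $\pi(P)$. We call $\bp$ a \emph{maximizer} if it maximizes $f(\cdot,k)$.

\subsection{Parallel sections and their lattice points}

The first lemma is standard. It combines the chamber decomposition of \cite{BS} with the following theorem of McMullen \cite{McMullen}. If $\chi$ is a valuation on polytopes in $\R^\ell$ that is invariant under $\Z^\ell$, and $X_0,\dots,X_m$ are lattice polytopes, then $\chi(\sum n_iX_i)$ is a polynomial of degree at most $\ell$ in the nonnegative integers $n_i$.

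\begin{lemma}\label{lem:chambers}
There are a rational triangulation of $\pi(P)$ and an integer $q\ge1$ such that the following holds for each of its $m$-simplices $\sigma$.
\begin{enumerate}
\item For every $\bu\in\R^\ell$, the function $\bs\mapsto h_{F(\bs)}(\bu)$ is affine on $\sigma$. Hence $v|_\sigma$ is a rational polynomial of degree at most $\ell$.
\item For each residue class of $(\bp,k)$ modulo $q$ there is a rational polynomial $e$ of degree at most $\ell-1$ such that $f(\bp,k)=k^\ell v(\bp/k)+e(\bp,k)$ for all $(\bp,k)$ in the class with $\bp\in k\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the triangulation so that, for every face $\Gamma$ of $P$, each $\sigma$ either lies in $\pi(\Gamma)$ or has interior disjoint from it. The graph of $\bs\mapsto h_{F(\bs)}(\bu)$ is the upper boundary of the image of $P$ under $(\bs,\bx)\mapsto(\bs,\langle\bu,\bx\rangle)$. Faces of this image are images of faces of $P$, so the function is affine on $\sigma$. If $\bs_0,\dots,\bs_m$ are the vertices of $\sigma$, this says that $F(\sum\lambda_i\bs_i)=\sum\lambda_iF(\bs_i)$ for all convex combinations. This proves (1).

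Choose $k_i\in\N$ such that $\bg_i=k_i(\bs_i,1)$ is a lattice vector and $X_i=k_iF(\bs_i)$ is a lattice polytope. Take $q$ with $q\Z^{m+1}\subseteq\sum\Z\bg_i$ for every $\sigma$. Write $(\bp,k)=\sum(\beta_i+n_i)\bg_i$ with $0\le\beta_i<1$ and $n_i\in\Z_{\ge0}$. The $\beta_i$ depend only on the residue class, and
\[
kF(\bp/k)=B+\sum n_iX_i,\qquad B:=\sum\beta_iX_i.
\]
McMullen's theorem for the valuation $X\mapsto|(B+X)\cap\Z^\ell|$ shows that $f$ is a polynomial of degree at most $\ell$ on the class. Its coefficients are rational because its values are integers. Letting $(n_i)$ tend to infinity along rays identifies its part of degree $\ell$ with the volume.
\end{proof}

In particular $v$ is Lipschitz on $\pi(P)$, and so is $F$ in the Hausdorff metric. For a fixed $\sigma$ we write $h'(\by,\bu)$ for the linear part of $\bs\mapsto h_{F(\bs)}(\bu)$, evaluated at $\by\in\R^m$. If $\bu$ is rational, this is a rational linear form in $\by$.

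\begin{lemma}\label{lem:round}
Let $X\subset\R^n$ be a convex body of diameter at most $Ck$ and volume at least $ck^n$. For large $k$, every point of $X$ is within distance $O(1)$ of $X\cap\Z^n$.
\end{lemma}

\begin{proof}
The hypotheses force $X$ to contain a ball of radius $c'k$ with $c'=c'(c,C,n)>0$. Shrink this ball towards the given point until its radius is $\sqrt n$. The new ball lies in $X$, contains a lattice point, and is within distance $C\sqrt n/c'$ of the given point.
\end{proof}

Apply Lemma~\ref{lem:round} to $k\pi(P)$ and a point of $kT$. Together with Lemma~\ref{lem:chambers} this gives
\begin{equation}\label{eq:first}
\max_{\bp}f(\bp,k)=v^*k^\ell+O(k^{\ell-1}),\qquad v(\bp/k)\ge v^*-C/k\quad\text{for every maximizer }\bp.
\end{equation}

\begin{lemma}\label{lem:T}
Let $\bt\in T$ and $K=F(\bt)$. A point $\bs$ lies in $T$ if and only if $F(\bs)$ is a translate of $K$. The set
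\[
G:=\{(\bs,\bx)\colon \bs\in\pi(P),\ \bx+K\subseteq F(\bs)\}
\]
is a polytope that $\pi$ maps bijectively onto $T$. If $T$ contains a rational point, then $T$ is a rational polytope.
\end{lemma}

\begin{proof}
For $\bs\in T$ the body $\frac12(F(\bs)+K)$ lies in $F(\frac12(\bs+\bt))$, so its volume is at most $v^*$. By the equality case of the Brunn--Minkowski inequality, $F(\bs)$ is a translate of $K$. Conversely, $\bx+K\subseteq F(\bs)$ forces $\bs\in T$ and $\bx+K=F(\bs)$. If $P$ is given by rational inequalities $\langle\bc_i,\cdot\rangle\le b_i$, then $G$ is given by
\begin{equation}\label{eq:G}
\langle\bc_i,\cdot\rangle\le b_i-h_{\{\0\}\times K}(\bc_i).
\end{equation}
These inequalities are rational if $\bt$ is.
\end{proof}

\subsection{Bounding the distance to the continuous optimum}

Estimate \eqref{eq:first} is too weak for our purpose. Even at a nondegenerate smooth maximum of $v$ it only gives distance $O(\sqrt k)$. Moreover, the maximum can be degenerate, since cutting off a vertex at depth $\varepsilon$ removes a volume of order $\varepsilon^\ell$. We handle such cuts by an inclusion argument. All other changes of the section are controlled by the sharp stability estimate for the anisotropic isoperimetric inequality \cite[Theorem~1.1]{FMP}, which we state for convex bodies.

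\begin{lemma}[Figalli, Maggi \& Pratelli, 2010]\label{lem:FMP}
There is $c_\ell>0$ with the following property. Let $K,L\subset\R^\ell$ be convex bodies with nonempty interior, let $r^\ell\vol L=\vol K$, and let $A=\min_{\bx}\vol(K\triangle(\bx+rL))/\vol K$. Then
\[
V(K,\dots,K,L)\ge(\vol K)^{1-1/\ell}(\vol L)^{1/\ell}(1+c_\ell A^2).
\]
\end{lemma}

\begin{lemma}\label{lem:local}
Let $k$ be large, let $\bp$ be a maximizer, and let $\sigma$ be an $m$-simplex of the triangulation with $\bp\in k\sigma$. Then $\sigma$ meets $T$, and $\dist(\bp,k(T\cap\sigma))\le C$.
\end{lemma}

\begin{proof}
On a simplex that misses $T$, the function $v$ is bounded away from $v^*$. So the first claim follows from \eqref{eq:first}. Fix $\bt\in T\cap\sigma$, independently of $k$ and $\bp$. Let $K=F(\bt)$, and let $\ba_1,\dots,\ba_n$ be outer facet normals of $K$. They can be chosen rational, because they come from inequalities of $P$. Let $\Lambda$ be a rational linear map on $\R^n$ with kernel $\{(\langle\bw,\ba_i\rangle)_i\colon\bw\in\R^\ell\}$, and put
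\[
\Phi(\by):=\Lambda\bigl((h'(\by,\ba_i))_i\bigr),\qquad D:=\|\Phi(k\bt-\bp)\|_1.
\]
Thus $\Phi$ measures how the facets of $K$ move, up to translation.

\smallskip
\emph{Step 1: rounding.} Consider the linear parts of the facet inequalities of $\sigma$, together with the coordinates of $\Phi$. The kernels of these forms cut $\R^m$ into finitely many pointed rational cones. On each extreme ray of these cones choose a generator $\bz\in q\Z^m$. If $\Phi(\bz)=\0$, there is a unique $\bw(\bz)\in\Q^\ell$ with $h'(\bz,\ba_i)=\langle\bw(\bz),\ba_i\rangle$ for all $i$. In that case we replace $\bz$ by a multiple for which $\bw(\bz)\in\Z^\ell$.

By Carath\'eodory's theorem, $k\bt-\bp=\sum_{j\in J}\lambda_j\bz_j$ with $|J|\le m$ and $\lambda_j>0$, where the $\bz_j$ are generators of a single cone. None of our forms takes values of opposite signs on the $\bz_j$. Therefore
\begin{equation}\label{eq:box}
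\bp+\sum_j\mu_j\bz_j\in k\sigma\qquad\text{whenever }0\le\mu_j\le\lambda_j.
\end{equation}
In particular $\bt-\varepsilon\bz_j\in\sigma$ for small $\varepsilon>0$. For the same reason $D=\sum_j\lambda_j\|\Phi(\bz_j)\|_1$. So with $J_0=\{j\colon\Phi(\bz_j)=\0\}$ and $J_1=J\setminus J_0$ we have $\sum_{j\in J_1}\lambda_j\le CD$. Define
\[
\bp_1:=\bp+\sum_{j\in J_0}\lfloor\lambda_j\rfloor\bz_j,\qquad
\bp_2:=\bp_1+\sum_{j\in J_1}\lfloor\lambda_j\rfloor\bz_j.
\]
Both points lie in $k\sigma$ and are congruent to $\bp$ modulo $q$. They satisfy
\begin{equation}\label{eq:p12}
\|\Phi(k\bt-\bp_1)\|_1=D,\qquad\|\bp_2-\bp_1\|\le CD,\qquad\|\bp_2-k\bt\|\le C.
\end{equation}

\smallskip
\emph{Step 2: the moves in $J_0$ enlarge the section.} Let $j\in J_0$. The set $F(\bt-\varepsilon\bz_j)+\varepsilon\bw(\bz_j)$ satisfies all facet inequalities of $K$, so it lies in $K$. Comparing support functions gives
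\[
\psi_j(\bu):=h'(\bz_j,\bu)-\langle\bw(\bz_j),\bu\rangle\ge0\qquad\text{for all }\bu\in\R^\ell.
\]
Let $\bw=\sum_{j\in J_0}\lfloor\lambda_j\rfloor\bw(\bz_j)\in\Z^\ell$. The support function of $kF(\bp_1/k)$ exceeds that of $kF(\bp/k)+\bw$ by $\sum_{j\in J_0}\lfloor\lambda_j\rfloor\psi_j$. Hence
\[
kF(\bp/k)+\bw\subseteq kF(\bp_1/k).
\]
Since $\bp$ is a maximizer, so is $\bp_1$, and the two bodies contain the same lattice points. By \eqref{eq:first} and Lemma~\ref{lem:round}, their Hausdorff distance is at most $C$. There are only finitely many generators, so
\begin{equation}\label{eq:cuts}
\lambda_j\le C\qquad\text{for all }j\in J_0\text{ with }\psi_j\not\equiv0.
\end{equation}

\smallskip
\emph{Step 3: the moves in $J_1$ increase the volume.} On $\sigma$ define
\[
\omega(\bs):=v(\bs)^{1/\ell},\qquad g(\bs):=\frac{V(K,\dots,K,F(\bs))}{(\vol K)^{1-1/\ell}}.
\]
The function $g$ is affine. Differentiating $\vol((1-\varepsilon)K+\varepsilon F(\bs))$ at $\varepsilon=0$ shows that $g$ is the first-order Taylor polynomial of $\omega|_\sigma$ at $\bt$. Since $\bt$ maximizes $\omega$, we have $g\le g(\bt)$ on $\sigma$. As $\bt-\varepsilon\bz_j\in\sigma$, it follows that $g$ does not decrease along any $\bz_j$. Put $\bs_1=\bp_1/k$ and $\bs_2=\bp_2/k$. The function $\omega|_\sigma$ is smooth near $\bt$, so \eqref{eq:p12} gives
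\begin{equation}\label{eq:taylor}
\omega(\bs_2)\ge g(\bs_2)-C/k^2\ge g(\bs_1)-C/k^2.
\end{equation}

Apply Lemma~\ref{lem:FMP} to $K$ and $L=F(\frac12(\bt+\bs_1))=\frac12K+\frac12F(\bs_1)$. The function $g-\omega$ is convex and vanishes at $\bt$. Therefore
\begin{equation}\label{eq:gap}
(g-\omega)(\bs_1)\ge2\,(g-\omega)\bigl(\tfrac12(\bt+\bs_1)\bigr)\ge cA^2.
\end{equation}

We now bound $A$ from below. By \eqref{eq:first} for $\bp_1$ and the concavity of $\omega$, the factor $r$ in Lemma~\ref{lem:FMP} satisfies $1\le r\le1+C/k$. Let $L'=\bx+rL$ attain $A$, and put $\eta_i=h_{L'}(\ba_i)-h_K(\ba_i)$.

If $\eta_i<0$, then $K\setminus L'$ contains a layer of $K$ along its $i$th facet, of volume at least $c\min(1,|\eta_i|)$. Suppose that $\eta_i>0$. Since $\frac12K$ is a Minkowski summand of $L'$, some translate of $\frac12K$ lies in $L'$ and has its $i$th facet in the supporting hyperplane of $L'$ with outer normal $\ba_i$. A layer of this translate lies in $L'\setminus K$ and has volume at least $c\min(1,\eta_i)$. Hence $A\ge c\min(1,\max_i|\eta_i|)$.

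On the other hand,
\[
\eta_i=\langle\bx,\ba_i\rangle+(r-1)h_K(\ba_i)+\tfrac r2\,h'(\bs_1-\bt,\ba_i).
\]
Applying $\Lambda$ and using \eqref{eq:p12} gives $D/k\le C(\max_i|\eta_i|+1/k)$. We also have $D/k\le C$, because $\sigma$ is bounded. Together these estimates show that $D/k\le C(A+1/k)$.

\smallskip
\emph{Step 4: conclusion.} Suppose that $D$ exceeds a sufficiently large constant. Then $A\ge cD/k$, so \eqref{eq:taylor} and \eqref{eq:gap} give $\omega(\bs_2)-\omega(\bs_1)\ge cD^2/k^2$. Since $\omega(\bs_1)\ge c$, we get $v(\bs_2)-v(\bs_1)\ge cD^2/k^2$. The points $\bp_1$ and $\bp_2$ share the same polynomial $e$ in Lemma~\ref{lem:chambers}, and its gradient is $O(k^{\ell-2})$ on $k\sigma$. By \eqref{eq:p12},
\[
f(\bp_2,k)-f(\bp_1,k)\ge k^{\ell-2}(cD^2-CD)>0.
\]
This is impossible, because $\bp_1$ is a maximizer. So $D\le C$, and $\lambda_j\le C$ for all $j\in J_1$.

In view of \eqref{eq:cuts}, the point $\bp$ is now within distance $C$ of
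\[
k\bs:=k\bt-\sum_{j\in J_0,\ \psi_j\equiv0}\lambda_j\bz_j.
\]
We have $\bs\in\sigma$ by \eqref{eq:box}, and $F(\bs)$ is a translate of $K$. Thus $\bs\in T\cap\sigma$.
\end{proof}

\begin{theorem}\label{thm:prox}
Let $P$ be a rational $d$-polytope and $W$ a direction. There is a constant $R$ such that, for all large $k$, every $\bp\in\Z^{d-\ell}$ maximizing $|\pi^{-1}(\bp)\cap kP\cap\Z^d|$ satisfies $\dist(\bp,kT_W)\le R$. The number of maximizers is $\Theta(k^{\dim T_W})$.
\end{theorem}

\begin{proof}
The distance bound is Lemma~\ref{lem:local}, and it implies that there are $O(k^{\dim T})$ maximizers.

For the lower bound, take $K$ and $G$ from Lemma~\ref{lem:T}, and let $\bg_0$ lie in the relative interior of $G$. Call an index $i$ \emph{tight} if $\bg_0$ satisfies \eqref{eq:G} with equality. The linear space $U$ parallel to $G$ is the orthogonal complement of the tight $\bc_i$. It is rational of dimension $\dim T$, and $\pi$ is injective on it.

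Let $\bp$ be a maximizer, and choose $\bg\in G$ with $\|\bp-k\pi(\bg)\|\le R$. Since $F$ is Lipschitz, the section $S=kP\cap\pi^{-1}(\bp)$ lies within distance $C$ of $k(\bg+\{\0\}\times K)$. Fix a small $\varepsilon>0$. There are at least $ck^{\dim T}$ vectors $\bn\in U\cap\Z^d$ with $\|\bn-k(\bg_0-\bg)\|\le\varepsilon k$.

We claim that $S+\bn\subseteq kP$ for each of them. Adding $\bn$ does not affect the tight inequalities. The other inequalities have slack at least $c_0k$ on $k(\bg_0+\{\0\}\times K)$, where $c_0>0$ does not depend on $\varepsilon$, and $S+\bn$ lies within distance $\varepsilon k+C$ of that set. This proves the claim. So the points $\bp+\pi(\bn)$ are distinct maximizers.
\end{proof}

\section{An Ehrhart-type theorem for optimal sections}\label{sec:ehrhart}

We now let the direction vary. As in the case of lines \cite{ABDLT}, only finitely many directions matter.

\begin{lemma}\label{lem:directions}
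The set of dominant directions is finite and nonempty. For large $k$, every optimal flat of $kP$ is parallel to a dominant direction.
\end{lemma}

\begin{proof}
The Euclidean volumes of the sections of $P$ are bounded, so $v_W^*=O(1/\det(W\cap\Z^d))$ uniformly in $W$. The exterior product of a basis of $W\cap\Z^d$ is an integer vector of length $\det(W\cap\Z^d)$ that determines $W$. Hence only finitely many $W$ have $v_W^*$ above any given positive number. This proves the first claim.

Let $v_{\max}$ be the largest of the $v_W^*$. An optimal flat is spanned by lattice points of $kP$, so it is parallel to a direction $W$. By Blichfeldt's inequality \cite[Chapter~2]{GL} it contains at most $\ell!\,v_W^*k^\ell+\ell$ lattice points of $kP$. By \eqref{eq:first} it contains at least $(1-o(1))v_{\max}k^\ell$ of them. For large $k$ this confines $W$ to a fixed finite set. Applying \eqref{eq:first} to each member of that set excludes those that are not dominant.
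\end{proof}

A function on $\Z^n$ is a \emph{piecewise quasi-polynomial} if $\Z^n$ can be partitioned by finitely many rational polyhedra, on each of which the function is a quasi-polynomial with rational coefficients. We need \cite[Theorem~1.10]{Woods}. It is stated there for nonnegative variables, and the following form is obtained by splitting according to signs.

\begin{lemma}[Woods, 2015]\label{lem:woods}
Let $X\subseteq\Z^m\times\Z^n$ be defined by finitely many linear inequalities and congruences with integer coefficients. If $N(\bb)=|\{\bp\colon(\bp,\bb)\in X\}|$ is finite for all $\bb$, then $N$ is a piecewise quasi-polynomial.
\end{lemma}

Proximity lets us sort the candidates for optimality into finitely many types, such that all candidates of one type contain the same number of lattice points.

\begin{lemma}\label{lem:types}
There is a finite set of types $\theta$, each with a real algebraic vector $\bal_\theta$, a rational polynomial $\varphi_\theta$ and a piecewise quasi-polynomial $N_\theta$, with the following property. Put
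\[
\mu_\theta(k)=\varphi_\theta(\lfloor k\bal_\theta\rfloor,k),\qquad n_\theta(k)=N_\theta(\lfloor k\bal_\theta\rfloor,k).
\]
Then for all large $k$,
\begin{equation}\label{eq:formula}
\M_P^\ell(k)=\max\{\mu_\theta(k)\colon n_\theta(k)\ne0\},\qquad
\LD_P^\ell(k)=\sum_\theta n_\theta(k)\,[\mu_\theta(k)=\M_P^\ell(k)].
\end{equation}
If $T_W$ contains a rational point for every dominant $W$, then all $\bal_\theta$ are rational.
\end{lemma}

\begin{proof}
Fix a dominant $W$ and an $m$-simplex $\sigma$ that meets $T_W$. Let $U_\sigma$ be the set of $\by\in\R^m$ for which $h'(\by,\cdot)$ is a linear function $\langle\bw(\by),\cdot\rangle$. Both the subspace $U_\sigma$ and the linear map $\bw$ are rational, since the sections over the vertices of $\sigma$ are rational polytopes. Choose a linear map $\rho\colon\R^m\to\R^{m'}$ with kernel $U_\sigma$ and $\rho(\Z^m)=\Z^{m'}$.

By Lemma~\ref{lem:T}, $T_W\cap\sigma=\sigma\cap\rho^{-1}(\bal)$ for a single point $\bal$. This point is definable over $\Q$ by polynomial inequalities and quantifiers, so it is algebraic by the Tarski--Seidenberg theorem. If $T_W$ contains a rational point, then $T_W\cap\sigma$ is a rational polytope and $\bal$ is rational.

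Replace $q$ by a multiple such that $\bw(\by)\in\Z^\ell$ for all $\by\in U_\sigma\cap q\Z^m$. For such $\by$ we have $f(\bp+\by,k)=f(\bp,k)$ whenever both points lie in $k\sigma$, since the two sections are lattice translates. The polynomial that represents $f$ on a residue class is therefore invariant under these $\by$, and so it is constant along $U_\sigma$. In other words, it is a polynomial in $(\rho(\bp),k)$.

Assign to each relatively open face $\tau$ of the triangulation an $m$-simplex $\sigma\supseteq\tau$, and discard $\tau$ if $\sigma$ misses $T_W$. A type $\theta$ consists of a dominant $W$, a remaining face $\tau$, a residue class modulo $q$ in $\Z^{m+1}$, and a vector $\bj\in\Z^{m'}$ with $\|\bj\|\le C$. Put $\bal_\theta=\bal$. We say that the flat $\pi^{-1}(\bp)$ has type $\theta$ if
\[
\bp\in k\tau,\qquad(\bp,k)\text{ lies in the residue class},\qquad\rho(\bp)=\lfloor k\bal\rfloor+\bj.
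\]
For fixed $k$ no flat has two types. By Lemmas~\ref{lem:local} and~\ref{lem:directions}, every optimal flat has a type once $C$ and $k$ are large. By the previous paragraph, each flat of type $\theta$ contains $\varphi_\theta(\lfloor k\bal\rfloor,k)$ lattice points of $kP$, for a rational polynomial $\varphi_\theta$. To count the flats of type $\theta$, treat $\lfloor k\bal\rfloor$ and $k$ as independent integer parameters and apply Lemma~\ref{lem:woods}. This gives $N_\theta$, and \eqref{eq:formula} follows.
\end{proof}

It remains to express the comparisons in \eqref{eq:formula} by floors. The zero test in the next proof is a standard device, see \cite{AK}. All generalized polynomials below have algebraic coefficients.

\begin{lemma}\label{lem:sign}
If $n(k)$ is an integer-valued generalized polynomial, then so is $[n(k)=0]$. If $g(k)=\varphi(\lfloor k\bal\rfloor,k)$ for a rational polynomial $\varphi$ and a real algebraic vector $\bal$, then $[g(k)<0]$ is a generalized polynomial.
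\end{lemma}

\begin{proof}
For an integer $n$ we have $[n=0]=\lfloor1-\{\sqrt2\,n\}\rfloor$.

For the second claim substitute $\lfloor k\bal\rfloor=k\bal-\{k\bal\}$. This gives $g(k)=\sum_{i=0}^sc_i(k)k^{s-i}$, where the $c_i$ are generalized polynomials with $|c_i|<B$ for some integer $B$. Put $g_{-1}=0$ and $g_i=kg_{i-1}+c_i$, so that $g_s=g$. If $g_i\notin[-B,B)$, then $g_i$ and $g_{i-1}$ have the same sign. Hence
\[
[g_i<0]=\sum_{a=-B}^{-1}\bigl[\lfloor g_i\rfloor=a\bigr]+\Bigl(1-\sum_{a=-B}^{B-1}\bigl[\lfloor g_i\rfloor=a\bigr]\Bigr)[g_{i-1}<0],
\]
and the claim follows by induction on $i$.
\end{proof}

\begin{theorem}\label{thm:GP}
For every rational $d$-polytope $P$, the functions $\LD_P^\ell$ and $\M_P^\ell$ eventually agree with generalized polynomials with algebraic coefficients.
\end{theorem}

\begin{proof}
Each $n_\theta$ is a finite sum of products of polynomials in $(\lfloor k\bal_\theta\rfloor,k)$ with brackets of linear inequalities and congruences. A congruence $a\equiv0\pmod b$ is the equation $a-b\lfloor a/b\rfloor=0$. So $n_\theta$ is a generalized polynomial by Lemma~\ref{lem:sign}. The same lemma applies to
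\[
\chi_\theta:=[n_\theta\ne0]\prod_{\theta'}\bigl(1-[n_{\theta'}\ne0]\,[\mu_\theta<\mu_{\theta'}]\bigr),
\]
which indicates that flats of type $\theta$ exist and are optimal. Order the types arbitrarily. For large $k$, formula \eqref{eq:formula} becomes
\[
\LD_P^\ell=\sum_\theta n_\theta\chi_\theta,\qquad
\M_P^\ell=\sum_\theta\mu_\theta\chi_\theta\prod_{\theta'<\theta}(1-\chi_{\theta'}).\qedhere
\]
\end{proof}

\begin{remark}
For fixed $P$, formula \eqref{eq:formula} computes $\M_P^\ell(k)$ and $\LD_P^\ell(k)$ in time polynomial in $\log k$.
\end{remark}

\begin{theorem}\label{thm:QP}
Let $P$ be a rational $d$-polytope.
\begin{enumerate}
\item If $T_W$ contains a rational point for every dominant $W$, then $\LD_P^\ell$ and $\M_P^\ell$ are eventually quasi-polynomials.
\item The hypothesis of \textup{(1)} holds if $\ell=2$, and also if $P$ is centrally symmetric.
\item If $W$ is the only dominant direction and $\M_P^\ell$ is eventually a quasi-polynomial, then $T_W$ contains a rational point.
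\end{enumerate}
\end{theorem}

\begin{proof}
(1) All $\bal_\theta$ are rational. On each residue class of $k$ modulo a suitable integer, the vectors $\lfloor k\bal_\theta\rfloor$ are affine in $k$, and all $\mu_\theta$ and $n_\theta$ are eventually polynomials. A polynomial in one variable has eventually constant sign. So on each class the same types are optimal for all large $k$, and the claim follows from \eqref{eq:formula}.

(2) Let $\ell=2$. Take $\bt\in T_W$ and the relatively open face $\tau$ of the triangulation that contains it. On $\tau$ the function $v_W$ is a rational polynomial of degree at most two. The critical points of this polynomial on the affine hull of $\tau$ form a rational flat through $\bt$, and the polynomial is constant on that flat. The rational points of the flat close to $\bt$ lie in $\tau$, hence in $T_W$.

If $P$ is symmetric about $\bc$, then $\bc$ is rational. The concave function $v_W^{1/\ell}$ is symmetric about $\pi(\bc)$, so $\pi(\bc)\in T_W$.

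(3) There are a type $\theta$, a polynomial $\mu$, and a set $\mathcal K\subseteq\N$ of positive upper density such that $\varphi_\theta(\lfloor k\bal\rfloor,k)=\mu(k)$ for $k\in\mathcal K$. Here $\bal$, $\sigma$ and $\rho$ belong to $\theta$. Let $\bal+H$ be the smallest rational flat containing $\bal$, where $H$ is a linear subspace. The vectors $\by_k=\lfloor k\bal\rfloor-k\bal$ are bounded, and modulo $H$ they lie in a fixed discrete group. After shrinking $\mathcal K$ we may assume that they lie in one coset $\by_0+H$ for $k\in\mathcal K$. Expand
\[
\varphi_\theta(k\bal+\by,k)-\mu(k)=\sum_ic_i(\by)k^i,\qquad\by\in\by_0+H.
\]

Suppose that some $c_i$ does not vanish identically on $\by_0+H$, and take the largest such $i$. Then $c_i(\by_k)\to0$ along $\mathcal K$. By Weyl's theorem, $k\bal$ is equidistributed in a closed subgroup of $\R^{m'}/\Z^{m'}$ whose identity component is the image of $H$. The zero set of $c_i$ has measure zero in $\by_0+H$. So the upper density of the $k$ with $\by_k\in\by_0+H$ and $|c_i(\by_k)|\le\delta$ tends to zero with $\delta$. This contradicts the choice of $\mathcal K$.

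Thus all $c_i$ vanish on $\by_0+H$. Write $v_W|_\sigma=\bar v\circ\rho$ with a polynomial $\bar v$. For $\bz\in H$, substitute $\by=\by_0+k\bz$ and compare the coefficients of $k^\ell$. This shows that $\bar v(\bal+\bz)$ does not depend on $\bz$, so it equals $\bar v(\bal)=v_W^*$. The flat $\bal+H$ lies in the affine hull of the smallest face of $\rho(\sigma)$ containing $\bal$. Hence its rational points close to $\bal$ belong to $\rho(\sigma)$. Each of them lifts to a rational point of $\sigma$, and this point lies in $T_W$.
\end{proof}

\section{Failure of quasi-polynomiality for sections of dimension at least three}\label{sec:fail}

Our examples are families of boxes over a small base. For them the optimal flats can be found exactly, for every $k$.

\begin{lemma}\label{lem:boxes}
Let $Q\subseteq[0,1]^m$ be a lattice $m$-polytope. Let $L_1,\dots,L_\ell$ be affine functions with integer coefficients and $L_i\ge2$ on $Q$. Then
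\[
P=\{(\bs,\bx)\colon\bs\in Q,\ 0\le x_i\le L_i(\bs)\text{ for all }i\}
\]
is a lattice $d$-polytope. For every $k\in\N$, the optimal flats of $kP$ are the flats $\{\bp\}\times\R^\ell$ for which $\bp\in kQ\cap\Z^m$ maximizes $f(\bp,k)=\prod_i(kL_i(\bp/k)+1)$.
\end{lemma}

\begin{proof}
The polytope $P$ is the convex hull of the lattice boxes over the vertices of $Q$. Let $E$ be an $\ell$-flat with $j=\dim\pi(E)\ge1$. The flat $\pi(E)$ projects injectively onto some $j$ coordinates, so it contains at most $(k+1)^j$ lattice points of $kQ$. The part of $E$ over such a point $\bp$ projects injectively onto $\ell-j$ of the coordinates $x_i$. Every factor of $f$ is at least $2k+1$, so this part contains at most $f(\bp,k)/(2k+1)^j$ lattice points of $kP$. In total $E$ contains fewer than $\max_{\bp}f(\bp,k)$ of them.
\end{proof}

\begin{example}\label{ex:degree}
Let $0\le\delta\le m$. Take $Q=[0,1]^m$, $L_1=2+s_1+\dots+s_{m-\delta}$, and $L_i=2$ for $i>1$. Then $\LD_P^\ell(k)=(k+1)^\delta$. So the degree predicted in Conjecture~\ref{conj} can fail for every $\ell$, and every degree from $0$ to $d-\ell$ occurs.
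\end{example}

\begin{example}\label{ex:pell}
Let $\ell=3$ and
\[
P=\{(s,\bx)\in\R^4\colon0\le s\le1,\ 0\le x_1\le2+s,\ 0\le x_2\le3+s,\ 0\le x_3\le4-2s\}.
\]
This is the convex hull of a $2\times3\times4$ box and a $3\times4\times2$ box in adjacent lattice hyperplanes. Here $f(p,k)=(2k+p+1)(3k+p+1)(4k-2p+1)$, and expanding gives
\[
f(p+1,k)-f(p,k)=(2k+1)(7k+1)-6(p+k+1)^2.
\]
Put $y(k)=\sqrt{(2k+1)(7k+1)/6}$. Then $k+1\le y(k)\le2k$ for all $k\ge1$. So $p=\lceil y(k)\rceil-k-1$ is a maximizer. If $y(k)$ is an integer then $p+1$ is a second one, and there are no others. By Lemma~\ref{lem:boxes},
\[
\LD_P^3(k)=\begin{cases}2&\text{if }(2k+1)(7k+1)=6y^2\text{ for some }y\in\Z,\\1&\text{otherwise.}\end{cases}
\]
Some values are:
\begin{center}
\begin{tabular}{c|c|c|c}
$k$&$y(k)$&maximizers $p$&$\LD_P^3(k)$\\\hline
$1$&$2$&$0,\ 1$&$2$\\
$2$&$3.53\ldots$&$1$&$1$\\
$3$&$5.06\ldots$&$2$&$1$\\
$73$&$112$&$38,\ 39$&$2$\\
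$15913$&$24308$&$8394,\ 8395$&$2$
\end{tabular}
\end{center}
The condition for a tie is the Pell-type equation $x^2-336y^2=25$ with $x=28k+9$. It is solved by
\[
x+y\sqrt{336}=(37+2\sqrt{336})(6049+330\sqrt{336})^n,\qquad n\ge0,
\]
because $6049^2-336\cdot330^2=1$. Since $6049\equiv1$ and $336\equiv0\pmod{28}$, all these solutions have $x\equiv9\pmod{28}$. Hence $\LD_P^3(k)=2$ for infinitely many $k$.
\end{example}

\begin{theorem}\label{thm:fail}
For all $3\le\ell\le d-1$ there is a lattice $d$-polytope $P$ such that $\LD_P^\ell$ is not eventually a quasi-polynomial. If $\ell\le d-2$, then $P$ can be chosen so that every quasi-polynomial agrees with $\LD_P^\ell(k)$ for only finitely many $k$.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:boxes} take $L_1=2+s_1$, $L_2=3+s_1$, $L_3=4-2s_1$, and $L_i=2$ for $i>3$. Then $f$ depends only on $p_1$ and $k$. It equals the function in Example~\ref{ex:pell} times $(2k+1)^{\ell-3}$, so the optimal values of $p_1$ are the ones found there.

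Let $m=1$ and $Q=[0,1]$. Then $\LD_P^\ell(k)=1+[y(k)\in\Z]$, and the value $2$ is taken infinitely often. A bounded quasi-polynomial is periodic. So if $\LD_P^\ell$ were eventually a quasi-polynomial, $y(k)$ would be an integer along an infinite arithmetic progression, say with difference $a$. The integers $y(k+a)-y(k)$ would then converge to $a\sqrt{7/3}$, which is irrational.

Let $m\ge2$ and $Q=\{\bs\in[0,1]^m\colon s_2\le s_1\}$. Then
\[
\LD_P^\ell(k)=(k+1)^{m-2}\sum_{p_1\text{ optimal}}(p_1+1).
\]
The sum has one or two terms, each equal to $\alpha k+O(1)$ with $\alpha=\sqrt{7/3}-1$. So the bounded sequence $\LD_P^\ell(k)/k^{m-1}$ has no limit points other than the irrational numbers $\alpha$ and $2\alpha$. A polynomial that agrees with $\LD_P^\ell$ infinitely often has rational coefficients by interpolation, and it would produce a rational limit point. Hence no such polynomial exists, and no such quasi-polynomial either.
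\end{proof}

\begin{remark}
The continuous optimum can be algebraic of any degree. Let $\gamma$ be a totally real algebraic number of degree $n$ with minimal polynomial $\mu$, and choose rationals $r_0<\dots<r_n$ that strictly interlace the roots of $\mu$. Then $\mu(x)/\prod_i(x-r_i)=\sum_ic_i/(x-r_i)$ with positive rational $c_i$. Let $a$ be a large common denominator of all $r_i$ and $c_i$. In Lemma~\ref{lem:boxes} take $Q=[0,1]$, and use the function $|\lfloor a\gamma\rfloor+s-ar_i|$ exactly $ac_i$ times. The volume of the section is strictly log-concave in $s$, and it is maximal at $s=\{a\gamma\}$.
\end{remark}

For polytopes with one dominant direction, Theorem~\ref{thm:QP} says exactly when $\M_P^\ell$ is eventually a quasi-polynomial. For $\LD_P^\ell$ the answer can depend on the integer points of a hypersurface, as Example~\ref{ex:pell} shows. This suggests the following question.

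\begin{problem}
Is there an algorithm that, given a lattice polytope $P$ and $\ell\ge3$, decides whether $\LD_P^\ell$ is eventually a quasi-polynomial?
\end{problem}

\medskip
\noindent\textbf{The role of AI.} The results and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}
\small

\bibitem{AK} B.~Adamczewski and J.~Konieczny, \emph{Bracket words: a generalisation of Sturmian words arising from generalised polynomials}, Trans. Amer. Math. Soc. \textbf{376} (2023), 4979--5044.

\bibitem{ABDLT} G.~Averkov, A.~E.~Brose, J.~A.~De~Loera, G.~Lopez-Campos, and A.~J.~Torres, \emph{On lattice diameter segments: algorithms and structure}, arXiv:2508.20009.

\bibitem{BL} V.~Bergelson and A.~Leibman, \emph{Distribution of values of bounded generalized polynomials}, Acta Math. \textbf{198} (2007), 155--230.

\bibitem{BS} L.~J.~Billera and B.~Sturmfels, \emph{Fiber polytopes}, Ann. of Math. (2) \textbf{135} (1992), 527--549.

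\bibitem{BDLM} M.-C.~Brandenburg, J.~A.~De~Loera, and C.~Meroni, \emph{The best ways to slice a polytope}, Math. Comp. \textbf{94} (2025), 1003--1042.

\bibitem{CW} D.~Calegari and A.~Walker, \emph{Integer hulls of linear polyhedra and scl in families}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5085--5102.

\bibitem{CLS} S.~Chen, N.~Li, and S.~V.~Sam, \emph{Generalized Ehrhart polynomials}, Trans. Amer. Math. Soc. \textbf{364} (2012), 551--569.

\bibitem{CGST} W.~Cook, A.~M.~H.~Gerards, A.~Schrijver, and \'E.~Tardos, \emph{Sensitivity theorems in integer linear programming}, Math. Programming \textbf{34} (1986), 251--264.

\bibitem{FMP} A.~Figalli, F.~Maggi, and A.~Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. \textbf{182} (2010), 167--211.

\bibitem{FH} A.~Freyer and M.~Henk, \emph{Polynomial bounds in Koldobsky's discrete slicing problem}, Proc. Amer. Math. Soc. \textbf{152} (2024), 3063--3074.

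\bibitem{GGZ} R.~J.~Gardner, P.~Gronchi, and C.~Zong, \emph{Sums, projections, and sections of lattice sets, and the discrete covariogram}, Discrete Comput. Geom. \textbf{34} (2005), 391--409.

\bibitem{GL} P.~M.~Gruber and C.~G.~Lekkerkerker, \emph{Geometry of Numbers}, 2nd ed., North-Holland, 1987.

\bibitem{McMullen} P.~McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. (3) \textbf{35} (1977), 113--135.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Woods} K.~Woods, \emph{Presburger arithmetic, rational generating functions, and quasi-polynomials}, J. Symb. Log. \textbf{80} (2015), 433--449.

\end{thebibliography}

\end{document}
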